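# Dimensional crossover of pinned ferroelectric domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using exact inequalities for a harmonic wall in Gaussian disorder, we derive the two- to one-dimensional crossover proposed to explain the roughening of heat-quenched ferroelectric domain walls. For random-field disorder we determine the whole roughness function $B(L)$ up to numerical factors, for every temperature, film thickness $d$ and dipolar length $\ell$. The result extends to metastable states, with an error set by their excess free energy. For random-bond disorder we confine the exponent of the saturated roughness to $3/10\le\zeta\le3/8$ in the dipolar regime and $3/5\le\zeta\le3/4$ in the one-dimensional regime. The crossover is governed by $(\ell d^2)^{1/3}$ rather than by $d$. We also obtain an explicit upper limit on the random-bond amplitude. The published roughness of Pb(Zr$_{0.2}$Ti$_{0.8}$)O$_3$ walls exceeds by about an order of magnitude what weak equilibrium pinning by point defects allows at the quoted densities.

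## I. Introduction

The shape of a ferroelectric domain wall records the balance between its stiffness and the defects that pin it. The mean square relative displacement $B(L)\sim L^{2\zeta}$ is therefore widely used to identify the dimensionality of a wall and the type of disorder. In a film this is delicate, because dipolar forces, finite thickness and incomplete equilibration all act within the measured range.

In theory, these effects have mostly been treated separately. Scaling arguments give $\zeta=(4-d_w)/3$ for a wall of dimension $d_w$ in random-field (RF) disorder [1], and dipolar forces raise the effective dimension of a sheet to $5/2$ [2]. Dembin, Elboim and Peled proved the RF exponent [3], and with Hadas they proved $(4-d_w)/5\le\zeta\le(4-d_w)/4$ for random-bond (RB) disorder [4]. For an RF string, the logarithmic growth of the elastic energy density is known in detail [5]. These theorems concern ground states with nearest-neighbor elasticity, in a cube or interval with fixed boundary.

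In experiments, walls written in Pb(Zr$_{0.2}$Ti$_{0.8}$)O$_3$ (PZT) show $\zeta\approx0.26$ in air [6] and $\zeta\approx0.57$ in vacuum [7], and a dimensional crossover has been reported for magnetic walls [8]. Paruch, Kolton, Hong, Ahn and Giamarchi [9] found that heat-quench cycles raise $\zeta$ from about $0.25$ to $0.5$. They rejected thermal roughening because its amplitude is far too small. They suggested instead that the walls equilibrate with RB disorder up to a growing length [10], which passes a crossover scale of the order of the thickness. Neither this scale nor the crossover function was derived.

Here we derive both for RF disorder, up to numerical factors, and we bound them for RB disorder. The exponents agree with the scaling predictions. What is new is control of $B(L)$ itself, uniformly through the crossover, with nonlocal elasticity, at any temperature and away from equilibrium. We then extend the amplitude test of Ref. [9] from thermal to pinned walls and apply it to the same data.

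## II. Model and Methods

We take $x$ along the wall and $z$ along the polar axis, in units of a microscopic cutoff, and set $k_B=1$. There are $N=\Lambda d$ sites $r=(x,z)$, with $x$ periodic of period $\Lambda$ and $z=\frac12,\dots,d-\frac12$. The displacement $u_r$ is expanded in orthonormal modes $q=(k,p)$ proportional to $e^{ikx}\cos pz$, or in their real combinations. Here $k\in(2\pi/\Lambda)\mathbb Z\cap(-\pi,\pi]$ and $p=0,\pi/d,\dots,\pi(d-1)/d$.

A tilt across the film creates the bound charge $2P\partial_zu\propto\sin pz$. We take both film surfaces to be screened, so the potential on the wall is this charge divided by $2\epsilon|q|$. The energy is then

$$
H=\tfrac12(u,Ku)+\sum_rV_r(u_r),\qquad
K_q=\sigma\Big[k^2+p^2+\frac{p^2}{\ell|q|}+\frac1{\xi^2}\Big], \tag{1}
$$

where $\sigma$ is the wall tension and $\ell=\sigma\epsilon/2P^2$. The dipolar term is that of Refs. [2,6], and vanishes for $p=0$. The last term keeps the wall near the written line beyond an arbitrary length $\xi$, which stands for the dynamical length.

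The $V_r$ are independent centered Gaussian functions with

$$
\overline{[V_r(y)-V_r(y')]^2}=2\int d\theta\,\rho(\theta)\,[1-\cos\theta(y-y')]. \tag{2}
$$

For RF disorder $V_r$ is Brownian, with $\overline{V_r(y)^2}=\Gamma|y|$ and $\rho=\Gamma/2\pi\theta^2$. For RB disorder it is stationary, with covariance $R_0e^{-y^2/2r_f^2}$. Writing $S_q=\overline{\langle|u_q|^2\rangle}$, the squared width and the depth-averaged roughness function are

$$
W^2=\frac1N\sum_qS_q,\qquad B(L)=\frac2N\sum_qD_qS_q,\qquad D_q=1-\cos kL. \tag{3}
$$

We will vary the kernel, keeping it positive, diagonal in these modes and even in $k$. The mean equilibrium free energy per site, $f(K)$, increases with $K$, since $\partial f/\partial K_q=S_q/2N$.

By a *state* we mean any disorder-dependent probability density $\pi(u)$ with finite second moments and entropy, for instance the outcome of a heat-quench cycle. Its excess free energy per site is $\delta=N^{-1}\overline{\langle H+T\ln\pi\rangle}-f(K)\ge0$. Using it as a trial state for another kernel $K'$ gives

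$$
f(K')\le f(K)+\delta+\frac1{2N}\sum_q(K'_q-K_q)S_q . \tag{4}
$$

In the rest of this section averages are at equilibrium, the kernel is arbitrary and $G=K^{-1}$. All moments and derivatives used exist, because $\sup_y|V_r(y)|/(1+|y|)$ has Gaussian tails.

*Tilt symmetry.* Let $F(v;V)$ be the free energy when the elastic term is $\frac12(u-v,K(u-v))$. The substitution $u\to u+v$ shows that neither $\overline{F(v;V)}$ nor the disorder-averaged law of $u-v$ depends on $v$ [11]. Differentiating at $v=0$, we have for an observable $A(u)$

$$
\mathcal C(A,u_r)=\sum_{r'}G_{rr'}\overline{\langle\partial A/\partial u_{r'}\rangle},\qquad
\mathcal C(A,A')\equiv T^{-1}\,\overline{\langle AA'\rangle-\langle A\rangle\langle A'\rangle}. \tag{5}
$$

In particular $S_q=T/K_q+\overline{|\langle u_q\rangle|^2}$. We denote by $W_{th}^2$ and $B_{th}$ the contributions of $T/K_q$ to Eq. (3).

*Upper bound on the energy of $n$ modes.* Let real vectors $a_1,\dots,a_n$ satisfy $(a_i,Ga_j)=\delta_{ij}$, and put $m_i=(a_i,\langle u\rangle)$. We claim that

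$$
X\equiv\overline{|m|^2}\le4\sqrt{nNR},\qquad R=R_0\ \text{(RB)},\quad R=\Gamma W\ \text{(RF)}. \tag{6}
$$

As in Refs. [3,4,12], we compare with a shifted problem. To treat $n$ modes at once we let the shift depend on the disorder, and bound the resulting bias by a mutual information, an idea from statistics [13]. We use Talagrand's inequality [14]: a law with relative entropy $\mathcal S$ with respect to a finite or countable standard Gaussian sequence can be coupled to that sequence with mean square Euclidean distance at most $2\mathcal S$.

Expand $V_r(y)=\sum_j\omega_{rj}\phi_j(y)$ in independent standard Gaussians, so that $\sum_j\phi_j(y)^2=\overline{V_r(y)^2}$. Assume $X>0$, and set

$$
\tilde m=\tfrac12m+\sqrt\beta\,\gamma,\qquad\beta=X/4n,\qquad v=\sum_i\tilde m_iGa_i,
$$

with $\gamma$ an independent standard Gaussian vector.

The mutual information of $\tilde m$ and $\omega$ is at most the mean relative entropy of $\mathcal N(m/2,\beta)$ with respect to $\mathcal N(0,\beta)$, which is $X/8\beta=n/2$. Apply Talagrand's inequality to the law of $\omega$ given $\tilde m$. This yields a standard Gaussian sequence $\omega'$, independent of $\tilde m$, with $\overline{\|\omega'-\omega\|^2}\le n$. If $V'$ is the corresponding potential, Jensen's inequality gives

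$$
F(v;V')\le F(0;V)-\tilde m\cdot m+\tfrac12|\tilde m|^2+\sum_r\langle V'_r(u_r)-V_r(u_r)\rangle . \tag{7}
$$

The two free energies have the same mean, because $v$ and $V'$ are independent. The next two terms have means $-X/2$ and $X/4$. By the Cauchy-Schwarz inequality the last term has mean at most $\sqrt{nNR}$. This proves Eq. (6).

Let $\nu(s)$ be the fraction of modes with $K_q\le\sigma/s^2$. For these modes Eq. (6) reads $\sum K_q\overline{|\langle u_q\rangle|^2}\le4N\sqrt{R\,\nu(s)}$. Integrating against $2s\,ds/\sigma$, we obtain

$$
W^2\le W_{th}^2+4\sqrt R\,I,\qquad
I=\frac2\sigma\int_0^\infty s\sqrt{\nu(s)}\,ds,\qquad
W_{th}^2=\frac{2T}\sigma\int_0^\infty s\,\nu(s)\,ds. \tag{8}
$$

*Lower bound on the width.* We next show that

$$
W^2\ge\frac{\Delta(2W)}{4N}\operatorname{tr}G^2,\qquad
\Delta(h)=\int_{|\theta|\le1/h}\theta^2\rho(\theta)\,d\theta . \tag{9}
$$

The argument is a nonlinear version of that of Schwartz and Soffer [15].

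Put $h=2W$. Split $V_r$ into independent parts with $|\theta|\le1/h$ and $|\theta|>1/h$, and let $\eta_r$ be the slope of the first part at $y=0$. Then $\overline{\eta_r^2}=\Delta$ and $\overline{\eta_rV_r(y)}=\Delta\,\psi(y)$, where

$$
\psi(y)=\frac1\Delta\int_{|\theta|\le1/h}\theta\sin(\theta y)\rho(\theta)\,d\theta,\qquad
|\psi(y)|\le|y|,\qquad\psi'(y)\ge1-\frac{y^2}{2h^2}.
$$

Write $\psi_r=\psi(u_r)$ and introduce the nonnegative form $\{A,A'\}=\sum_{rr'}G_{rr'}\mathcal C(A_r,A'_{r'})$. Each mode has squared modulus at most $2/N$ at each site, so $(G^2)_{rr}\le2\operatorname{tr}G^2/N$. Equation (5) gives $\{u,u\}=\operatorname{tr}G^2$ and

$$
\{\psi,u\}=\sum_r(G^2)_{rr}\overline{\langle\psi'(u_r)\rangle}\ge\Big(1-\frac{W^2}{h^2}\Big)\operatorname{tr}G^2=\tfrac34\operatorname{tr}G^2 .
$$

Hence $\{\psi,\psi\}\ge\frac9{16}\operatorname{tr}G^2$ by the Cauchy-Schwarz inequality.

Gaussian integration by parts gives $\overline{\eta_{r'}\langle\psi_r\rangle}=-\Delta\,\mathcal C(\psi_r,\psi_{r'})$, so that

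$$
\Delta\{\psi,\psi\}=-\overline{(G\eta,\langle\psi\rangle)}\le(\Delta\operatorname{tr}G^2)^{1/2}(NW^2)^{1/2}.
$$

Since $(9/16)^2>1/4$, Eq. (9) follows.

## III. Domain wall roughness

The geometry enters through the depth $b(s)$ over which a deformation of lateral size $s$ extends, and through two derived functions:

$$
b(s)=\min\{d,\ s\sqrt{1+s/\ell}\,\},\qquad
J(s)=\frac{s^3}{\sigma^2b(s)},\qquad
g(s)=1+\int_1^{\max(1,s)}\frac{ds'}{b(s')}. \tag{10}
$$

Below, $c$ and $C$ are positive numerical constants that depend on no parameter of the model, and $\asymp$ means equality up to such constants. We allow any $T>0$, $d\ge1$, $1\le\ell\le\infty$, $\xi\ge1$ and integer $L\ge1$. The wall is assumed long, $\Lambda\ge C\max(L,\xi)$. We put $L_0=\min(L,\xi)$ and $\kappa=\sigma/L_0^2$.

Our main result is that, for RF disorder, every state satisfies

$$
c\,B_{RF}(L_0)-C\frac{\delta L_0^2}\sigma\ \le\ B(L)\ \le\ C\,B_{RF}(L_0)+C\frac{\delta L_0^2}\sigma, \tag{11}
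$$

where

$$
B_{RF}(L)=\frac T\sigma g(L)+B_{pin}(L),\qquad
B_{pin}(L)=L^2\int_L^{2\xi}\Big[\frac\Gamma{\sigma^2b(s)}\Big]^{2/3}\frac{ds}s. \tag{12}
$$

For RB disorder, every state satisfies

$$
B(L)\le C\Big[\frac T\sigma g(L_0)+\sqrt{R_0J(L_0)}+\frac{\delta L_0^2}\sigma\Big]. \tag{13}
$$

If moreover the wall is at equilibrium and $\xi$ exceeds the Larkin length, meaning $R_0J(\xi)\ge r_f^4$, the saturation value $\bar B=\Lambda^{-1}\sum_{L=1}^\Lambda B(L)$ obeys, as $\Lambda\to\infty$,

$$
c\,[R_0r_fJ(\xi)]^{2/5}\le\bar B\le C\Big[\frac T\sigma g(\xi)+\sqrt{R_0J(\xi)}\Big]. \tag{14}
$$

We first bound the equilibrium width for a family of kernels, and then convert widths into $B(L)$ with Eq. (4).

*Counting modes.* Let $K^\lambda$ be the kernel (1) with $\xi$ replaced by $\lambda\in[1/\sqrt2,\xi]$. We repeatedly use that $b(s)$ is nondecreasing and $b(s)/s^{3/2}$ is nonincreasing.

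The condition $K_q^\lambda\le\sigma/s^2$ requires $s\le\lambda$ and $|q|\le1/s$, and therefore $p^2(1+s/\ell)\le1/s^2$. This leaves at most $2\Lambda/s$ values of $k$ and $2d/b(s)$ values of $p$. Thus $\nu(s)\le\min\{1,4/[sb(s)]\}$, and Eq. (8) gives

$$
I(K^\lambda)^2\le CJ(\lambda),\qquad W_{th}^2(K^\lambda)\le CTg(\lambda)/\sigma. \tag{15}
$$

Conversely, for $1/\sqrt2\le s\le\lambda$, consider the shell $1/s\le k<2/s$, $p^2(1+s/\ell)\le1/s^2$. It contains at least $cN/[sb(s)]$ modes, all with $K^\lambda_q\le6\sigma/s^2$. It follows that

$$
\frac1N\operatorname{tr}(K^\lambda)^{-2}\ge cJ(\lambda),\qquad
B_{th}(L)\ge\frac{cT}\sigma\sum_s\frac s{b(s)}\ge\frac{cT}\sigma g(L_0). \tag{16}
$$

The first bound uses $s=\lambda$. The second uses $\lambda=\xi$ and the disjoint shells $s=L_0/2^j\ge1$. In each of these, $kL$ runs through a fine grid on $[L/s,2L/s)$ with $L/s\ge1$, so the mean of $D_q$ is at least $c$.

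*The width.* For RF disorder, solving Eq. (8) with $R=\Gamma W$ gives the first inequality below, for any kernel. The second follows from Eqs. (9) and (16), with $\Delta(h)=\Gamma/\pi h$:

$$
W^2\le2W_{th}^2+16(\Gamma I^2)^{2/3},\qquad W^2(K^\lambda)\ge c\,[\Gamma J(\lambda)]^{2/3}. \tag{17}
$$

Define $w^2=(\Gamma J)^{2/3}$ for RF and $w^2=(R_0J)^{1/2}$ for RB disorder. Both $I$ and $W_{th}^2$ decrease when the kernel increases, and double when it is halved. For either disorder, every kernel at least as large as $K^\lambda/2$ therefore has

$$
W^2\le C\,[Tg(\lambda)/\sigma+w^2(\lambda)]. \tag{18}
$$

For RB disorder, $\Delta(h)\ge cR_0r_f/\max(h,r_f)^3$. Equation (9) then gives $W^2\ge c\min\{R_0J/r_f^2,(R_0r_fJ)^{2/5}\}$, and the second entry is the smaller when $R_0J\ge r_f^4$. Also $\bar B=2W^2-(2/N)\sum_pS_{(0,p)}$. By Eq. (6), the last term is at most $2\xi^2(dT+4\sqrt{dNR_0})/\sigma N$, which vanishes as $\Lambda\to\infty$. This proves Eq. (14).

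*Upper bounds on $B(L)$.* Adding a constant $\mu\in[0,\kappa]$ to $K$ gives $K^\lambda$ with $\lambda^{-2}=\xi^{-2}+\mu/\sigma$. Denote the average over $\mu$ by

$$
\mathcal A[\varphi]=\frac1\kappa\int_0^\kappa\varphi(\lambda)\,d\mu=2L_0^2\int_{L_1}^\xi\varphi(\lambda)\frac{d\lambda}{\lambda^3},
$$

where $L_1^{-2}=L_0^{-2}+\xi^{-2}$. Note that $L_0/\sqrt2\le L_1\le\min(L_0,\xi/\sqrt2)$. We have

$$
\mathcal A[g]\le Cg(L_0),\qquad\mathcal A[\sqrt J]\le C\sqrt{J(L_0)},\qquad\mathcal A[(\Gamma J)^{2/3}]\asymp B_{pin}(L_0). \tag{19}
$$

The first two relations hold because $g$ and $\sqrt J$ are nondecreasing and grow no faster than $\lambda$ and $\lambda^{3/2}$. For the third, the integrals of $b^{-2/3}ds/s$ over $[L_1,\xi]$ and over $[L_0,2\xi]$ are both comparable to $b(L_0)^{-2/3}$ plus the integral over $[L_0,\xi]$.

Since $D_q\le\min(2,k^2L^2/2)$, we have $\kappa D\le2K$. The softened kernel $K'=K-\kappa D/4$ thus satisfies $K'\ge K/2$ and $K\le K'+\kappa/2$. Equation (4) and the monotonicity of $f$ give

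$$
\frac\kappa{16}B(L)-\delta\le f(K)-f(K')\le f(K'+\kappa/2)-f(K')=\frac14\int_0^\kappa W^2(K'+\mu/2)\,d\mu . \tag{20}
$$

As $K'+\mu/2\ge K^\lambda/2$, Eqs. (18) and (19) prove Eq. (13) and the upper bound in Eq. (11).

*Lower bound on $B(L)$.* We now stiffen the kernel to $K''=K+M\kappa D$, with a numerical constant $M$ to be chosen. Equation (4) and $f(K''+\kappa)\ge f(K+\kappa)$ give

$$
\frac{M\kappa}4B(L)+\delta\ge f(K'')-f(K)\ge\frac12\int_0^\kappa\big[W^2(K+\mu)-W^2(K''+\mu)\big]\,d\mu . \tag{21}
$$

It remains to show that stiffening removes most of the pinned width. A mode with $K''_q+\mu\le\sigma/s^2$ obeys the earlier constraints and also $D_q\le L_0^2/(Ms^2)$. Its $k$ therefore lies within $\pi L_0/(\sqrt{2M}\,Ls)$ of the nearest multiple of $2\pi/L$.

Since $|k|\le1/s$, at most $2+L/(\pi s)$ multiples occur. If $\Lambda\ge\sqrt M\max(L,\xi)$, each contributes at most $2\Lambda L_0/(\sqrt M\,Ls)$ values of $k$. Using $s\le\lambda$ and $L_0\le\sqrt2\lambda$, we find

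$$
\nu(s)\le\frac{10\,\lambda}{\sqrt M\,s^2b(s)},\qquad I(K''+\mu)^2\le CM^{-1/2}J(\lambda).
$$

By Eqs. (15) and (17), the integrand in Eq. (21) is at least $(c-CM^{-1/3})w^2(\lambda)-CTg(\lambda)/\sigma$. We fix $M$ large enough that the first coefficient is positive. Equation (19) then gives

$$
B(L)\ge cB_{pin}(L_0)-CTg(L_0)/\sigma-C\delta/\kappa. \tag{22}
$$

Finally, for every kernel between $K$ and $K+\kappa D\le3K$, the equilibrium $S_q$ is at least $T/(3K_q)$. Hence

$$
\frac\kappa4B(L)+\delta\ge f(K+\kappa D)-f(K)\ge\frac\kappa{12}B_{th}(L). \tag{23}
$$

By Eq. (16), this gives $B(L)\ge cTg(L_0)/\sigma-4\delta/\kappa$. Adding a large enough multiple of this inequality to Eq. (22) completes the proof of Eq. (11).

## IV. Discussion

The thickness enters these results only through $b(s)$, which saturates at the length $L_\times$ given by

$$
L_\times^2(1+L_\times/\ell)=d^2,\qquad L_\times\asymp\min\{d,\ (\ell d^2)^{1/3}\}. \tag{24}
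$$

This is the length suggested by Nattermann's anisotropic scaling $p\sim k^{3/2}$ [2]. The estimate $L_\times\sim d$ thus requires weak dipolar forces, $\ell\gtrsim d$. The regimes for $\ell<d$ are listed in Table I. The RB ranges on the two sides of $L_\times$ are disjoint, so the exponent must increase there too, although its values are not determined.

**Table I.** Equilibrium regimes for $L\le\xi$ when pinning dominates. If $L<L_\times<\xi$, the third column has an additional tilt term $d^{-2/3}L^2\ln(\xi/L_\times)$. The RB exponent is defined by $\bar B\sim\xi^{2\zeta}$, with $\xi$ in the given range. Its upper limit also applies to $B(L)$.

| Range | $b(L)$ | $B_{pin}/(\Gamma/\sigma^2)^{2/3}$ | $\zeta$ (RF) | $\zeta$ (RB) |
|---|---|---|---|---|
| $L<\ell$ | $L$ | $L^{4/3}$ | $2/3$ | $2/5$ to $1/2$ |
| $\ell<L<L_\times$ | $L^{3/2}\ell^{-1/2}$ | $\ell^{1/3}L$ | $1/2$ | $3/10$ to $3/8$ |
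| $L>L_\times$ | $d$ | $d^{-2/3}L^2\ln(2\xi/L)$ | $1$ | $3/5$ to $3/4$ |

For PZT we take $\sigma=132$ mJ m$^{-2}$ as in Ref. [9], and the illustrative values $P=0.4$ C m$^{-2}$ and $\epsilon=100\epsilon_0$. Then $\ell\approx0.4$ nm, and $L_\times\approx10$ nm in a 50 nm film. This is below all the saturation lengths reported in Ref. [9], including those before heating.

The dipolar forces invoked to explain a small exponent therefore also end the two-dimensional regime early. Without them that regime extends to $d$, but has $\zeta\ge2/5$. The value $0.57\pm0.05$ of Ref. [7] is compatible with the one-dimensional RB range. These comparisons concern asymptotic exponents, since bounds with numerical prefactors do not fix a slope fitted over one decade.

Equation (11) also gives local equilibration a meaning that does not depend on the thermal history. The ratio $B_{RF}(L)/L^2$ decreases with $L$. An RF wall in any state therefore has the equilibrium roughness, up to constants, at all $L\le\min(\xi,L_\delta)$, where $L_\delta$ is defined by $\sigma B_{RF}(L_\delta)/L_\delta^2=C\delta$. Langevin dynamics at fixed temperature never increases $\delta$, so $L_\delta$ can only grow during annealing. Where the second row of Table I applies, $L_\delta\propto1/\delta$.

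## V. Roughness amplitude and pinning strength

Piezoresponse microscopy probes the wall near the surface, so we now consider the roughness $B_z(L)$ of a single row at any depth $z$. For RB disorder at equilibrium, and for every $T$, $\ell$ and $\xi$,

$$
B_z(L)\le B_{th,z}(L)+13\,\frac{\sqrt{R_0}}\sigma\sqrt{Ld}\,\Big(1+\frac L{3d}\Big). \tag{25}
$$

The cutoff drops out of the second term when $R_0$ is read as the variance of the pinning energy per unit wall area.

To prove this, let $u_k$ be the real orthonormal Fourier components of the row. The vectors defining them are $G$-orthogonal, with squared $G$-norms

$$
\chi_k\le\frac1{\sigma d}\Big[\frac1{k^2}+2\sum_{j\ge1}\frac1{k^2+(\pi j/d)^2}\Big]\le\frac1\sigma\Big[\frac1{dk^2}+\frac1{|k|}\Big].
$$

With $X_k=\overline{\langle u_k\rangle^2}/\chi_k$, Eq. (5) gives $B_z-B_{th,z}=(2/\Lambda)\sum_{k\ne0}D_k\chi_kX_k$. Equation (6) gives $\sum_{0<|k'|\le k}X_{k'}\le4\Lambda\sqrt{R_0dk/\pi}$. Moreover $D_k\chi_k\le\Phi(|k|)$, for the nonincreasing function

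$$
\Phi(k)=\frac1{\sigma d}\min\Big(\frac{L^2}2,\frac2{k^2}\Big)+\frac1\sigma\min\Big(L,\frac2k\Big).
$$

Summation by parts yields

$$
B_z-B_{th,z}\le8\sqrt{\frac{R_0d}\pi}\int_0^\infty\frac{\Phi(k)}{2\sqrt k}\,dk=16\sqrt{\frac2\pi}\,\frac{\sqrt{R_0Ld}}\sigma\Big(1+\frac L{3d}\Big),
$$

and $16\sqrt{2/\pi}<13$.

A measured roughness therefore sets a minimum pinning strength, with no fitted parameter. Table II gives this minimum for the 50 nm film of Ref. [9]. The thermal term is at most about 1 nm$^2$.

**Table II.** Saturation lengths and roughness values from Ref. [9], and the smallest $\sqrt{R_0}$ allowed by Eq. (25) for $\sigma=132$ mJ m$^{-2}$, rounded down.

| $T$ (K) | 383 | 473 | 558 | 658 | 758 | 858 | 958 |
|---|---|---|---|---|---|---|---|
| $L^\star$ (nm) | 58 | 121 | 72 | 180 | 199 | 200 | 232 |
| $B(L^\star)$ (nm$^2$) | 275 | 1593 | 1143 | 2805 | 3065 | 4089 | 4343 |
| minimum $\sqrt{R_0}$ (eV/nm) | 0.2 | 0.7 | 0.8 | 0.8 | 0.8 | 1.1 | 1.0 |

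Independent point defects of density $n_d$, bound with energy $E_b$ within a wall of width $w_0$, give $R_0=n_dw_0E_b^2$. We take the largest density quoted in Ref. [9], $10^{19}$ cm$^{-3}$, together with $w_0=1$ nm and a generous $E_b=1$ eV. The result, $\sqrt{R_0}=0.1$ eV/nm, is 7 to 11 times too small for every cycle from 473 K upward. Closing the gap would take a density 50 to 120 times higher. The consistency check in Ref. [9] compared a correlation length with the defect spacing, and so did not test this energy scale.

Within the harmonic Gaussian model, and at this tension, the amplitude thus excludes local equilibrium with such defects, as it excluded thermal roughening. It does not exclude strong or extended defects, RF pinning, a much lower tension, anharmonic elasticity, or walls far from local equilibrium. Nor does it exclude the vacancy segregation and changes of surface screening that Ref. [9] also considers.

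## VI. Conclusion

We have derived the dimensional crossover of a pinned dipolar wall from its Hamiltonian. For RF disorder, a single formula gives $B(L)$ up to numerical factors at all scales, thicknesses and temperatures, and remains valid in metastable states up to a length fixed by their excess free energy. For RB disorder we obtain disjoint ranges for the two- and one-dimensional exponents and an explicit limit on the amplitude. We have not determined the exact RB exponents or the growth of the dynamical length with time.

Two predictions can be tested on a series of films: $L_\times\propto d^{2/3}$ and, for RF pinning, $B\propto d^{-2/3}$ at fixed $L>L_\times$ and $\xi$.

## References

[1] G. Grinstein and S.-K. Ma, Phys. Rev. Lett. **49**, 685 (1982); J. Villain, J. Phys. Lett. (Paris) **43**, L551 (1982).

[2] T. Nattermann, J. Phys. C **16**, 4125 (1983); T. Emig and T. Nattermann, Eur. Phys. J. B **8**, 525 (1999).

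[3] B. Dembin, D. Elboim and R. Peled, arXiv:2504.10379.

[4] B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768.

[5] F. Otto, M. Palmieri and C. Wagner, arXiv:2503.12471; F. Otto and M. Palmieri, arXiv:2604.27519.

[6] P. Paruch, T. Giamarchi and J.-M. Triscone, Phys. Rev. Lett. **94**, 197601 (2005).

[7] J. Guyonnet *et al.*, Phys. Rev. Lett. **109**, 147601 (2012).

[8] W. Savero Torres *et al.*, arXiv:1811.10329.

[9] P. Paruch, A. B. Kolton, X. Hong, C. H. Ahn and T. Giamarchi, arXiv:1205.4040.

[10] A. B. Kolton, A. Rosso and T. Giamarchi, Phys. Rev. Lett. **95**, 180604 (2005).

[11] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[12] Z.-Y. Su, arXiv:2611.31241.

[13] D. Russo and J. Zou, IEEE Trans. Inf. Theory **66**, 302 (2020).

[14] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); D. Feyel and A. S. Üstünel, Probab. Theory Relat. Fields **128**, 347 (2004).

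[15] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).
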